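\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\PF}{\mathcal{PF}}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\begin{document}

\title{Prime Parking Functions on Trees with Prescribed Degrees and Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
King and Yan showed that there are $(2n-2)!$ prime parking functions on rooted trees with $n$ labeled vertices. We refine this count in two ways. First, we prescribe at every vertex both the number of children and the number of drivers who prefer it, and we express the number of prime trees as the integral of an explicit polynomial that is nonnegative on $[0,1]$. Second, we prove that a permutation of the drivers with cycle lengths $\lambda_1,\dots,\lambda_\ell$ fixes exactly $(n+\ell-2)!\,\lambda_1\cdots\lambda_\ell$ prime parking functions. The proof is bijective. For the identity permutation it gives a bijection with $\Sym_{2n-2}$ that records which drivers park at their preferred spots. We extend both results to every number of overflowing drivers. The main tool for the first is a formula for the number of oriented forests with given in-degrees and out-degrees.
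\end{abstract}
\maketitle

\section{Introduction}

In the parking problem of Konheim and Weiss \cite{KW}, $n$ drivers enter a one-way street with $n$ spots, one at a time. Each goes to her preferred spot and takes the first free spot from there on. The preference sequences for which everybody parks are the classical parking functions, and there are $(n+1)^{n-1}$ of them. The indecomposable ones, Gessel's prime parking functions, number $(n-1)^{n-1}$ (see \cite[Exercise 5.49]{EC2}). Two refinements of these counts are basic to the subject. The cycle lemma \cite{DM} gives the count when the number of drivers preferring each spot is known up to rearrangement. The action of $\Sym_n$ on the drivers has a simple character: a permutation with $\ell$ cycles fixes $(n+1)^{\ell-1}$ parking functions \cite{Haiman}. In this paper we find both refinements for prime parking functions on trees.

Parking on trees was introduced by Lackner and Panholzer \cite{LP}. Let $T$ be a rooted tree on $[n]$ with its edges directed to the root, and let $s\in[n]^m$. Driver $i$ starts at $s_i$, follows the edges, and takes the first free vertex. If she finds none, she leaves. We write $T_v$ for the subtree formed by $v$ and its descendants, $d_v$ for the number of children of $v$, and $a_v=|\{i:s_i=v\}|$. We call $d$ the \emph{degree sequence} and $a$ the \emph{arrival vector}. For any vector $x$ and set $J$, we put $x(J)=\sum_{v\in J}x_v$.

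\begin{definition}
Let $m\geq n$. The pair $(T,s)$, or $(T,a)$, is \emph{prime} if $a(T_v)>|T_v|$ for every non-root vertex $v$. Its \emph{overflow} is $m-n$. A prime pair $(T,s)$ with $m=n$ is a \emph{prime parking function}, and $\PF_n$ is the set of these.
\end{definition}

Equivalently, every spot is filled and every edge is crossed by some driver. King and Yan \cite{KY} proved that
\begin{equation}\label{eq:KY}
|\PF_n|=(2n-2)!.
\end{equation}
They also proved that $(n-1)!\,S_{n-1}$ of these pairs have $s$ weakly increasing, where $S_i$ is the large Schr\"oder number. Among other questions, they asked for a direct bijection with $\Sym_{2n-2}$ that carries statistics, for results on other families of trees, and for results with overflow.

Later work has mainly used generating functions. Panholzer \cite{Pan} solved both counting problems for ordered, $d$-ary and $d$-bundled trees. Chen \cite{Chen} parametrized the generating function of fully parked plane trees with arbitrary arrival weights and overflow. Contat and Curien \cite{CC} coupled parking on labeled trees with a random graph process, and they studied the generating function of prime pairs with overflow, which they call strongly parked trees. Contat \cite{Contat} extended the coupling to prescribed degrees and arrivals in order to locate a phase transition. Duchi and Schaeffer \cite{DS} gave a bijective derivation of a system of equations for a general class of such models, and \cite{CC2} establishes universal asymptotics. To our knowledge, none of these works gives a closed formula for a prescribed pair $(a,d)$ or determines the character of $\Sym_n$.

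Let $n\geq2$ and $a,d\in\NN^n$ with $d([n])=n-1$, where $\NN=\{0,1,\dots\}$. Let $N(a,d)$ be the number of rooted trees $T$ on $[n]$ with degree sequence $d$ such that $(T,a)$ is prime. Clearly $N(a,d)=0$ unless $a_v\geq2$ whenever $d_v=0$. If this condition holds we call $(a,d)$ \emph{admissible}. After some preparation in Section \ref{sec:prime}, we prove the following in Section \ref{sec:forests}.

\begin{theorem}\label{thm:main}
If $(a,d)$ is admissible and $a([n])=n$, then
\[
N(a,d)=\frac{(n-2)!}{d_1!\cdots d_n!}\int_0^1\sum_{u=1}^n(a_u-1)^2\prod_{v\neq u}\bigl(d_v+(a_v-1)t\bigr)\,dt .
\]
\end{theorem}

Every factor of the integrand is nonnegative on $[0,1]$. For example, if $a=(2,2,1,0,0)$ and $d=(0,0,1,2,1)$, the integrand is $2t(2-t)(1-t)+t^2(1-t)+t^2(2-t)$. Its integral is $1$, so $N(a,d)=3$. The three trees come from the tree with edges $1\to4$, $2\to4$, $4\to5$ by subdividing one edge with the vertex $3$. The count \eqref{eq:KY} and all the counts of prime objects in \cite{Pan} are weighted sums of the numbers $N(a,d)$.

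The group $\Sym_n$ acts on $\PF_n$ by permuting the entries of $s$. In Section \ref{sec:bijection} we compute its character bijectively.

\begin{theorem}\label{thm:char}
If $\pi\in\Sym_n$ has cycle lengths $\lambda_1,\dots,\lambda_\ell$, then the number of prime parking functions fixed by $\pi$ is
\[
(n+\ell-2)!\,\lambda_1\lambda_2\cdots\lambda_\ell .
\]
\end{theorem}

The identity permutation gives \eqref{eq:KY}, and the average over $\pi$ gives the Schr\"oder count. The number in Theorem \ref{thm:char} is $n!$ times the number of minimal transitive factorizations of $\pi$ into star transpositions, found by Irving and Rattan \cite{IR}. In Section \ref{sec:special} we work out special cases, including the bijection with $\Sym_{2n-2}$.

In Section \ref{sec:overflow} we remove the assumption $m=n$ from both theorems. Braces denote Stirling numbers of the second kind.

\begin{theorem}\label{thm:overflow}
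Let $m>n\geq2$.
\begin{enumerate}
\item If $(a,d)$ is admissible and $a([n])=m$, then $N(a,d)\,d_1!\cdots d_n!$ equals
\[
(n-1)!+\sum_{B,J}(-1)^{|B|-|J|}\frac{(|J|-1)!\,(n-1-d(B))!}{(|J|-d(B))!}\bigl(a(J)-|J|\bigr)^2\int_0^1\prod_{v\in J}\bigl(d_v+(a_v-1)t\bigr)\,dt,
\]
where the sum is over $\emptyset\neq J\subseteq B\subseteq[n]$ with $a(B)=|B|$ and $|J|\geq d(B)$.
\item If $\pi\in\Sym_m$ has cycle lengths $\lambda_1,\dots,\lambda_\ell$, then the number of prime pairs $(T,s)$ with $n$ vertices and $m$ drivers that are fixed by $\pi$ is
\[
n!\sum_{\{I_1,\dots,I_r\}}(-1)^r\stir{n-\lambda(I)+\ell-|I|+r-1}{n-\lambda(I)}\prod_{p=1}^r\Biggl(\frac{(\lambda(I_p)+|I_p|-2)!}{\lambda(I_p)!}\prod_{i\in I_p}\lambda_i\Biggr),
\]
where the sum is over all sets of $r\geq0$ disjoint nonempty subsets of $[\ell]$ whose union $I$ has $\lambda(I)<n$.
\end{enumerate}
\end{theorem}

After a change of variables, the first formula also counts all parking functions, prime or not, with given degrees, arrivals and overflow (Corollary \ref{cor:full}). Section \ref{sec:conclusion} lists what remains open.

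\section{Prime Parking Functions}\label{sec:prime}

We begin with a standard fact \cite{LP,KY}.

\begin{prop}\label{prop:fill}
Let drivers with arrival vector $a$ park on $T$. Every spot of $T_v$ is filled if and only if $a(T_w)\geq|T_w|$ for all $w\in T_v$. In that case exactly $a(T_v)-|T_v|$ drivers leave $T_v$.
\end{prop}

\begin{proof}
Only drivers preferring $T_w$ can park in $T_w$, so the inequalities are necessary. If they hold, then by induction the subtrees of the children of $v$ are filled. Hence $a(T_v)-|T_v|+1\geq1$ drivers reach $v$, and one of them parks there.
\end{proof}

An edge is \emph{used} if some driver crosses it. By Proposition \ref{prop:fill}, a pair with $m=n$ is prime if and only if everybody parks and every edge is used.

It is convenient to order the children of each vertex. A rooted tree or forest with such orders will be called \emph{ordered}. The components of a forest are not ordered. We give each vertex $v$ a set of $d_v$ numbered \emph{in-legs} and think of its $i$th child as attached to its $i$th in-leg. Each tree has $\prod_v d_v!$ orderings. By the Pr\"ufer code there are $(n-1)!/\prod_vd_v!$ rooted trees on $[n]$ with degree sequence $d$, and so there are $(n-1)!$ ordered ones.

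For the next definition and lemma, $V$ is any finite set, $d\in\NN^V$, and $a\in\mathbb{Z}^V$ may have negative entries.

\begin{definition}
A rooted forest on $V$ is \emph{prime} for $a$ if $a(T_v)>|T_v|$ for each non-root $v$ and $a(T_\rho)=|T_\rho|$ for each root $\rho$.
\end{definition}

Now let $b,d\in\NN^V$ satisfy $b(V)=d(V)$, and give each vertex $v$ also $b_v$ numbered \emph{out-legs}. A \emph{pairing} is a bijection from the out-legs to the in-legs. It defines a directed multigraph on $V$. We call the pairing \emph{acyclic} if this multigraph is a forest once the directions are ignored, and we let $f(b,d)$ be the number of acyclic pairings. If there are no legs, then $f(b,d)=1$.

The rewiring in the next proof is the one behind the couplings in \cite{CC,Contat}, and \cite{DS} contains a planar counterpart. We apply it to a shifted arrival vector.

\begin{lemma}\label{lem:rewire}
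Suppose that $a(V)=|V|$ and that $b_v:=a_v+d_v-1\geq0$ for all $v$. Then the number of ordered forests on $V$ with degree sequence $d$ that are prime for $a$ is $f(b,d)$.
\end{lemma}

\begin{proof}
Put $q=b(V)=d(V)$. In a forest with degree sequence $d$ there are $q$ non-root vertices, and $d(T_v)=|T_v|-1$. Therefore
\begin{equation}\label{eq:shift}
b(T_v)=a(T_v)-1 .
\end{equation}
Regard the out-legs as drivers $1,\dots,q$, each preferring the vertex that carries her. By \eqref{eq:shift} and Proposition \ref{prop:fill}, the forest is prime for $a$ if and only if these $q$ drivers fill exactly the non-root vertices.

Given such a forest $F$, let $z_i$ be the spot taken by driver $i$, and pair her with the in-leg to which $z_i$ is attached. Let $F_i$ be the spanning subgraph of $F$ formed by the edges leaving $z_1,\dots,z_i$, and let $G_i$ be the graph formed by the first $i$ pairs. After $i$ drivers have parked, the root of each component of $F_i$ is the only free vertex of that component. So $z_{i+1}$ is the root of the component that contains the preference of driver $i+1$. The edge leaving $z_{i+1}$ ends in a different component, as $F$ is a forest. It follows by induction that $F_i$ and $G_i$ have the same components as vertex sets, and that each new edge of $G_i$ joins two components. Thus the pairing is acyclic.

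Conversely, given an acyclic pairing, start with isolated vertices. For $i=1,\dots,q$, take the root of the component containing the preference of driver $i$, and attach it to the in-leg paired with her. The components again agree with those of $G_i$ at each step, so the result is an ordered forest with degree sequence $d$. In this forest driver $i$ parks at the vertex attached in step $i$. The two constructions are inverse to each other.
\end{proof}

\section{Proof of Theorem \ref{thm:main} via Oriented Forests}\label{sec:forests}

It remains to compute $f(b,d)$. When the forest is a tree, a determinantal expression can be extracted from formulas for multitype trees such as those in \cite{BM}. We need arbitrary forests, and we give a direct formula. For $q\geq1$, let
\[
\kappa_q(j)=(-1)^{j-q}\frac{(j-1)!}{(j-q)!}\quad\text{for }j\geq q,\qquad \kappa_q(j)=0\quad\text{for }j<q .
\]
Put $\delta=b-d$, and define
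\[
L_v(t)=(1-t)d_v+tb_v=d_v+\delta_vt,\qquad E_J(t)=\prod_{v\in J}L_v(t).
\]

\begin{theorem}\label{thm:forest}
If $b,d\in\NN^V$ and $b(V)=d(V)=q\geq1$, then
\[
f(b,d)=\sum_{J\subseteq V}\kappa_q(|J|)\,\delta(J)^2\int_0^1E_J(t)\,dt .
\]
\end{theorem}

\begin{proof}
Call the right side $R$. We use induction on $q$. Neither side changes when we delete a vertex with no legs, since it has $L_v=0$. Neither side changes when we exchange $b$ and $d$, as the substitution $t\mapsto1-t$ shows. If $q\geq|V|$, then $f(b,d)=0$, and $R=0$ because $\delta(V)=0$. So we may assume that every vertex has a leg and that $q<|V|$. Some vertex $u$ then has exactly one leg, and we may assume $(b_u,d_u)=(1,0)$. Thus $L_u=t$ and $\delta_u=1$. If $q=1$, there is just one other vertex, and $R=\int_0^1t\,dt+\int_0^1(1-t)\,dt=1=f(b,d)$.

Let $q\geq2$, and write $U=V\setminus\{u\}$ and $\kappa=\kappa_{q-1}$. For all $j\geq0$ we have
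\begin{equation}\label{eq:kappa}
\kappa_q(j)=(q-1-j)\,\kappa(j)=(j-1)\,\kappa(j-1).
\end{equation}
In the sums below, $J$ runs over the subsets of $U$, $j=|J|$, $\Delta=\delta(J)$, and all integrals are over $[0,1]$. Grouping the terms of $J$ and $J\cup\{u\}$ and using \eqref{eq:kappa},
\begin{equation}\label{eq:R}
R=\sum_J\kappa(j)\int\Bigl[(q-1-j)\Delta^2+jt(\Delta+1)^2\Bigr]E_J\,dt .
\end{equation}

The edge at $u$ lies on no cycle. Hence $f(b,d)$ is the sum over $v\in U$ of $d_v$ times the number of acyclic pairings on $U$ with $d_v$ lowered by one. Lowering $d_v$ raises $\delta_v$ by one and replaces $L_v$ with $L_v-(1-t)$. Since $d(U)=q$, the inductive hypothesis gives
\[
f(b,d)=\sum_J\kappa(j)\int\Bigl[(q-d(J))\Delta^2E_J+(\Delta+1)^2\Bigl(d(J)E_J-(1-t)\sum_{v\in J}d_vE_{J\setminus v}\Bigr)\Bigr]dt .
\]
From $d_v=L_v-t\delta_v$ we get $\sum_{v\in J}d_vE_{J\setminus v}=jE_J-tE_J'$, and integration by parts gives
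\[
\int(1-t)(jE_J-tE_J')\,dt=\int\bigl(j+1-(j+2)t\bigr)E_J\,dt .
\]
Substituting this and subtracting from \eqref{eq:R}, we obtain
\begin{equation}\label{eq:diff}
R-f(b,d)=\sum_J\kappa(j)\int\Bigl[(2\Delta+1)(j+1-d(J))-2t(\Delta+1)^2\Bigr]E_J\,dt .
\end{equation}

We have $\sum_{v\in U}L_v=q-t$ and $\delta(U)=-1$. Therefore
\[
j+1-d(J)=j+1-q+t(\Delta+1)+\sum_{v\in U\setminus J}L_v,\qquad \Delta+1=-\sum_{v\in U\setminus J}\delta_v,
\]
and the bracket in \eqref{eq:diff} equals
\[
(2\Delta+1)(j+1-q)+\sum_{v\in U\setminus J}\bigl((2\Delta+1)L_v+t\delta_v\bigr).
\]
Assign the first term to the set $K=J$, and assign the term indexed by $v$ to the set $K=J\cup\{v\}$. The empty set receives $0$, as $\kappa(0)=0$. By \eqref{eq:kappa}, a set $K$ of size $k\geq1$ receives $\kappa(k-1)$ times the integral of
\[
-(k-1)\bigl(2\delta(K)+1\bigr)E_K+\sum_{v\in K}\Bigl(\bigl(2\delta(K)-2\delta_v+1\bigr)E_K+t\delta_vE_{K\setminus v}\Bigr)=E_K+tE_K' .
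\]
This is the derivative of $tE_K$, so
\[
R-f(b,d)=\sum_{\emptyset\neq K\subseteq U}\kappa(|K|-1)\prod_{v\in K}b_v .
\]
If $\kappa(|K|-1)\neq0$, then $|K|\geq q$. Since $b(U)=q-1$, such a set contains a vertex with $b_v=0$. Hence every term vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Admissibility implies that $b_v=a_v+d_v-1\geq0$. A forest on $[n]$ with $n-1$ edges is a tree, so Lemma \ref{lem:rewire} gives $N(a,d)\prod_vd_v!=f(b,d)$. Apply Theorem \ref{thm:forest} with $q=n-1$ and $\delta_v=a_v-1$. The set $J=[n]$ contributes nothing. The remaining sets are $J=[n]\setminus\{u\}$, with $\kappa_q(|J|)=(n-2)!$ and $\delta(J)^2=(a_u-1)^2$.
\end{proof}

\section{Bijective Proof of Theorem \ref{thm:char}}\label{sec:bijection}

A pair $(T,s)$ is fixed by $\pi$ exactly when $s$ is constant on the cycles of $\pi$. Primeness does not depend on the order of the drivers. So we may suppose that they arrive in \emph{convoys} $1,\dots,\ell$, where convoy $i$ consists of $\lambda_i$ consecutive drivers with a common preference.

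For a nonempty set $I\subseteq[\ell]$ and a set $U\subseteq[n]$ with $|U|=\lambda(I)$, let $\PF(I,U)$ be the set of prime parking functions of the convoys in $I$ on trees with vertex set $U$. We introduce a letter $g_i$ for each convoy and use the spots themselves as letters. A \emph{code} on $(I,U)$ is a pair $(w,\mu)$, where $\mu\in\prod_{i\in I}[\lambda_i]$ and $w$ is a cyclic word that uses each letter of
\[
U\cup\{g_i:i\in I,\ i\neq\max I\}
\]
once. There are $(n+\ell-2)!\,\lambda_1\cdots\lambda_\ell$ codes on $([\ell],[n])$. We will construct a bijection $\Phi$ from $\PF(I,U)$ to the codes on $(I,U)$ by matching two decompositions.

\subsection{Arches}

Give $g_i$ the weight $\lambda_i$ and each spot the weight $-1$. An \emph{arch} is a nonempty word with distinct letters and total weight $0$ in which every nonempty proper prefix has positive weight. An arch begins with a convoy letter and ends with a spot. Up to reversal, words of this kind are used in \cite{IR} to count star factorizations.

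The cycle lemma \cite{DM} says that a cyclic word with distinct letters, integer weights at least $-1$, and total weight $-h<0$ has exactly $h$ linear readings in which all proper prefixes have weight greater than $-h$. Each of these readings ends in a spot. For such a cyclic word $w$, we list them as $w^{(1)},\dots,w^{(h)}$ in increasing order of their last letters. If $w$ does not contain $g_i$ and has weight $-\lambda_i$, then the readings $x$ of $w$ for which $g_ix$ is an arch are exactly $w^{(1)},\dots,w^{(\lambda_i)}$.

\begin{lemma}\label{lem:arch}
A word $g_jx$ with distinct letters and weight $0$ is an arch if and only if $x=X_1\cdots X_r$, where each $X_p$ is a spot or an arch and $X_r$ is a spot. This factorization is unique.
\end{lemma}

\begin{proof}
Parse the arch from the left. A spot is a factor by itself. At a convoy letter, the remaining suffix has negative weight and no letter has weight below $-1$. So some segment starting at that letter has weight $0$, and the shortest one is an arch. No other choice is possible, since no arch is a proper prefix of another. If $X_r$ were an arch, the prefix before it would have weight $0$. Conversely, in a word of the stated form exactly $\lambda_j$ factors are spots, and one of them comes last. So each nonempty proper prefix has positive weight.
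\end{proof}

\subsection{Removing the Last Convoy}

The next lemma adapts the last-driver decomposition of \cite{KY} to convoys. A \emph{pointed cluster} is a pair $(K,v)$ with $K\in\PF(I',U')$ and $v\in U'$, for some $I'$ and $U'$.

\begin{lemma}\label{lem:chain}
Let $j=\max I$. The set $\PF(I,U)$ is in bijection with the sequences $(C_1,\dots,C_r)$ such that each $C_p$ is a single spot or a pointed cluster, $C_r$ is a single spot, the spots of the terms partition $U$, and the convoys of the clusters partition $I\setminus\{j\}$.
\end{lemma}

\begin{proof}
Park all convoys except $j$, and delete the edges that have not been used. A free spot becomes isolated, since a driver who reaches it would park there. Every other component is full. The drivers parked in it are precisely those who prefer it, and they have used all of its edges. So it is a prime parking function of a set of convoys.

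Convoy $j$ must use every deleted edge. The path from its preferred spot to the root therefore visits every component. List the components in the order of their visits, and point each full component at the first vertex of the path that lies in it. If $r\geq2$, a driver of convoy $j$ crosses the edge into the last component and has to park there, so this component is a free spot. If $r=1$ this is clear.

Conversely, take a sequence as in the statement, and regard a single spot as pointed at itself. Make the root of $C_p$ a child of the pointed vertex of $C_{p+1}$, and let convoy $j$ prefer the pointed vertex of $C_1$. The earlier convoys fill their clusters and use exactly the edges inside them. There are $\lambda_j$ single spots, and convoy $j$ fills them in order. Its last driver reaches $C_r$, so she crosses all the new edges. The result is prime, and the two constructions are inverse.
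\end{proof}

\subsection{The Bijection $\Phi$}

Take an element of $\PF(I,U)$ and let $j=\max I$. Assume that $\Phi$ is defined for all smaller sets of convoys.

\textbf{Step 1.} Form the sequence $(C_1,\dots,C_r)$ of Lemma \ref{lem:chain}. If $C_p$ is a single spot, let $X_p$ be that spot.

\textbf{Step 2.} Suppose that $C_p=(K,v)$ with $K\in\PF(I',U')$. Let $\Phi(K)=(w',\mu')$, and let $v$ be occupied by the $h$th driver of convoy $i$. If $i\neq\max I'$, replace the letter $g_i$ in $w'$ by $g_{\max I'}$. If $i=\max I'$, change nothing. The resulting cyclic word $\widetilde w$ contains every letter of the cluster except $g_i$, so it has weight $-\lambda_i$. Put
\[
X_p=g_i\,\widetilde w^{(h)},\qquad \mu_k=\mu'_k\quad(k\in I').
\]

\textbf{Step 3.} By Lemma \ref{lem:arch}, $g_jX_1\cdots X_r$ is an arch. Let $w$ be the cyclic word $X_1\cdots X_r$, and define $\mu_j\in[\lambda_j]$ by $X_1\cdots X_r=w^{(\mu_j)}$. The image under $\Phi$ is $(w,\mu)$.

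\begin{proof}[Proof of Theorem \ref{thm:char}]
We show by induction on $|I|$ that $\Phi$ is a bijection. First consider Step 2 for fixed $I'$ and $U'$. By the inductive hypothesis, $K$ corresponds to an arbitrary code $(w',\mu')$. Given $K$, the vertex $v$ corresponds to an arbitrary pair $(i,h)$ with $i\in I'$ and $h\in[\lambda_i]$. For fixed $i$, the substitution is a bijection onto the cyclic words on all letters of the cluster except $g_i$. By the cycle lemma, $(\widetilde w,h)$ corresponds to an arbitrary arch on the letters of the cluster that begins with $g_i$. Thus Step 2 is a bijection from the pointed clusters on $(I',U')$ to the pairs consisting of an arch on their letters and an element of $\prod_{k\in I'}[\lambda_k]$.

By Lemmas \ref{lem:chain} and \ref{lem:arch}, Steps 1 and 2 then give a bijection from $\PF(I,U)$ to the pairs consisting of an arch on all the letters that begins with $g_j$ and an element of $\prod_{k\in I\setminus\{j\}}[\lambda_k]$. Finally, the cycle lemma says that these arches correspond to the pairs $(w,\mu_j)$. The argument includes the case $|I|=1$, where there are no clusters.
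\end{proof}

The code can be computed in one pass while the convoys park. Each cluster keeps its current code, and each arriving convoy rewrites and concatenates the codes of the clusters that it drives through.

\section{Special Cases}\label{sec:special}

\subsection{Permutations and Lucky Spots}

Let $n\geq2$ and let every convoy be a single driver. A code is then just a cyclic word on $1,\dots,n,g_1,\dots,g_{n-1}$. Read it starting after the letter $n$, omit $n$, and rename $g_i$ as $n-1+i$. This gives a bijection $\PF_n\to\Sym_{2n-2}$. For instance, the prime sequences $111$, $112$, $121$, $211$ on the path $1\to2\to3$ have the codes
\[
(g_1\,g_2\,1\,2\,3),\quad(g_2\,g_1\,1\,2\,3),\quad(g_1\,1\,g_2\,2\,3),\quad(g_2\,1\,g_1\,2\,3),
\]
and the permutations $3412$, $4312$, $3142$, $4132$. Call a spot \emph{lucky} if the driver who parks there prefers it. The following result gives an answer to the first question in \cite{KY}.

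\begin{prop}\label{prop:lucky}
Let $n\geq2$. A spot is lucky if and only if it immediately follows a driver letter in the code. Consequently, for each $k$-subset of $[n]$, exactly $((n-1)!)^2\binom{n-2}{k-1}$ prime parking functions have it as their set of lucky spots.
\end{prop}

\begin{proof}
We first prove the statement for the arch $g_jX_1\cdots X_r$ of Step 3, by induction and for all sizes. All driver letters have weight $1$. So the arch produced in Step 2 differs from the cluster's own arch only by an exchange of driver letters, and the statement holds for the spots of $X_1,\dots,X_{r-1}$. The last spot $X_r$ is lucky if and only if $r=1$, and this is the only case in which it follows a driver letter. For $n\geq2$ the word $X_1\cdots X_r$ begins with a driver letter, so no spot changes its predecessor when we pass to the cyclic word.

For the count, arrange the spots cyclically in $(n-1)!$ ways. Then distribute the $n-1$ driver letters into $k$ nonempty lists, one before each lucky spot, in $(n-1)!\binom{n-2}{k-1}$ ways.
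\end{proof}

\subsection{Families of Trees}

On paths, Theorem \ref{thm:main} reduces to the cycle lemma. Indeed, let $d=(0,1,\dots,1)$, $c=a_1-1$ and $E(t)=\prod_{v\geq2}(1+(a_v-1)t)$. The integrand simplifies to $-cE'(t)$. Some $a_v$ is zero, so $E(1)=0$ and $N(a,d)=(n-2)!\,c$.

More generally, give a vertex with $i$ arrivals and $j$ children an arbitrary weight $\omega_{i,j}$. Let
\[
W(y,z)=\sum_{(i,j)\neq(0,0),(1,0)}\omega_{i,j}\,\frac{y^iz^j}{j!},\qquad D=y\frac{\partial}{\partial y}-1 .
\]
Multiplying Theorem \ref{thm:main} by the weights and summing over the admissible pairs gives the following.

\begin{cor}\label{cor:weights}
For $n\geq2$, the sum of $\prod_v\omega_{a_v,d_v}$ over all prime pairs $(T,a)$ on $[n]$ with overflow $0$ is
\[
n\,(n-2)!\,[y^nz^{n-1}]\int_0^1(D^2W)\Bigl(z\frac{\partial W}{\partial z}+t\,DW\Bigr)^{n-1}dt .
\]
\end{cor}

For a simply generated family with degree weights $\varphi_j$, the choice $\omega_{i,j}=j!\,\varphi_j$ counts the prime pairs with $s$ weakly increasing. The choice $\omega_{i,j}=j!\,\varphi_j/i!$ counts all prime parking functions, up to a factor $n!$. So one formula covers every such family, including those of \cite{Pan}.

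\subsection{Orbits}

Each orbit of $\Sym_n$ on $\PF_n$ contains one pair with $s$ weakly increasing. The sum of $\lambda_1\cdots\lambda_\ell$ over the permutations with $\ell$ cycles is the Lah number $\frac{n!}{\ell!}\binom{n-1}{\ell-1}$. By Burnside's lemma and Theorem \ref{thm:char}, the number of orbits is
\[
(n-1)!\sum_{j=0}^{n-1}\frac1{j+1}\binom{n-1+j}{j}\binom{n-1}{j}=(n-1)!\,S_{n-1},
\]
which is the second theorem of \cite{KY}. We can also count all the trees on which one given sequence is prime. We use the notation for symmetric functions of \cite[Chapter 7]{EC2}.

\begin{cor}\label{cor:givens}
Let $n\geq2$ and $s\in[n]^n$. Suppose that $z\geq1$ spots are preferred by nobody, and let $\alpha_1,\dots,\alpha_{n-z}$ be the positive arrival counts. The number of rooted trees $T$ on $[n]$ for which $(T,s)$ is prime is
\[
\frac{z!}{n}\sum_{j\geq0}\frac{(n+j-2)!}{(z+j-1)!}\,e_j(\alpha_1-1,\dots,\alpha_{n-z}-1).
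\]
\end{cor}

\begin{proof}
Let $H=\sum_{i\geq0}h_iy^i$, so that $yH'/H=\sum_{i\geq1}p_iy^i$. By Theorem \ref{thm:char}, the Frobenius characteristic of $\PF_n$ is
\[
(n-2)!\,[y^n]\Bigl(1-\sum_{i\geq1}p_iy^i\Bigr)^{1-n}=(n-2)!\,[y^n]\,H^{n-1}\Bigl(1-\sum_{i\geq1}(i-1)h_iy^i\Bigr)^{1-n}.
\]
An orbit with arrival vector $a$ contributes $h_{a_1}\cdots h_{a_n}$. Let $\tau$ be the number we seek, and let $A$ be the product of the factorials of the multiplicities in $\alpha$. There are $n!/(z!A)$ arrival vectors with positive entries $\alpha$, so $h_\alpha$ has coefficient $\tau\,n!/(z!A)$. Differentiate with respect to $h_{\alpha_1},\dots,h_{\alpha_{n-z}}$ and then set $h_i=0$ for all $i\geq1$. Sorting the terms by the number $j$ of derivatives that fall on the last factor, we get
\[
\frac{\tau\,n!}{z!}=\sum_{j\geq0}(n+j-2)!\,\frac{(n-1)!}{(z+j-1)!}\,e_j(\alpha_1-1,\dots,\alpha_{n-z}-1).\qedhere
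\]
\end{proof}

\section{Parking with Overflow}\label{sec:overflow}

Let $T$ be a rooted tree on $[n]$ and let $a\in\mathbb{Z}^n$ satisfy $a([n])>n$. Call a vertex $v$ \emph{critical} if $a(T_v)=|T_v|$ and $a(T_w)>|T_w|$ for every other vertex $w$ of $T_v$. The root is not critical, and distinct critical vertices have disjoint subtrees.

\begin{lemma}\label{lem:critical}
If $a_v+d_v\geq1$ for all $v$, then $(T,a)$ is prime if and only if no vertex is critical.
\end{lemma}

\begin{proof}
A prime pair clearly has no critical vertex. If the pair is not prime, choose $v$ with $T_v$ minimal subject to $a(T_v)\leq|T_v|$. Each child $w$ of $v$ has $a(T_w)-|T_w|\geq1$. Hence $a(T_v)-|T_v|\geq a_v-1+d_v\geq0$, and $v$ is critical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:overflow}]
For both parts we use inclusion and exclusion. By Lemma \ref{lem:critical}, it suffices to count the pairs with $a_v+d_v\geq1$ for all $v$ and with a marked set of $r$ critical vertices, each with the sign $(-1)^r$.

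(1) We count ordered trees with degree sequence $d$. Let $B$ be the union of the subtrees of the marked vertices. Then $a(B)=|B|$ and $r=|B|-d(B)$, and the tree restricts to a prime forest on $B$. By Lemma \ref{lem:rewire} there are $f(b|_B,d|_B)$ such forests, where $b_v=a_v+d_v-1$. Contract each component of the forest to a leaf. What remains is an arbitrary ordered tree with prescribed degrees on $n-|B|+r=n-d(B)$ vertices, and there are $(n-1-d(B))!$ of these. Hence
\[
N(a,d)\prod_vd_v!=\sum_{B:\,a(B)=|B|}(-1)^{|B|-d(B)}\,(n-1-d(B))!\,f(b|_B,d|_B).
\]
The empty set contributes $(n-1)!$. Every other set $B$ in the sum has $d(B)\geq1$, because $a_v\geq2$ when $d_v=0$. Applying Theorem \ref{thm:forest} with $q=d(B)$ gives the formula.

(2) Group the drivers into convoys as in Section \ref{sec:bijection}. Let $I_1,\dots,I_r$ be the sets of convoys that prefer the marked subtrees. These subtrees have $\lambda(I_1),\dots,\lambda(I_r)$ vertices, and $n'=n-\lambda(I)\geq1$ vertices remain. The vertex sets can be chosen in $n!/(n'!\prod_p\lambda(I_p)!)$ ways. By Theorem \ref{thm:char}, the $p$th subtree and its preferences can be chosen in $(\lambda(I_p)+|I_p|-2)!\prod_{i\in I_p}\lambda_i$ ways.

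Contract each marked subtree to a leaf, and represent each of the other $\ell-|I|$ convoys by a leaf attached to its preferred spot. This creates $k=r+\ell-|I|$ leaves. The condition $a_v+d_v\geq1$ says that each of the $n'$ remaining vertices now has a child. By the Pr\"ufer code, such rooted trees correspond to the words of length $n'+k-1$ on $n'$ letters in which every letter occurs. There are $n'!\stir{n'+k-1}{n'}$ of these words. Multiplying the counts gives the formula.
\end{proof}

For example, with three spots, four drivers and $\pi$ the identity, the second formula gives $3!\,(90-60-6+6)=180$.

The proof of part (1) never used $a_v\geq0$. It used only that $a_v+d_v\geq1$ for all $v$ and that $a_v\geq2$ at the leaves. This allows us to drop primeness altogether.

\begin{cor}\label{cor:full}
Let $n\geq2$, and let $b\in\NN^n$ be an arrival vector with $b([n])\geq n$. Let $d\in\NN^n$ satisfy $d([n])=n-1$, with $b_v\geq1$ whenever $d_v=0$. The number of rooted trees with degree sequence $d$ on which these drivers fill every spot is the value of $N(a,d)$ given by Theorem \ref{thm:overflow}(1) at $a_v=b_v-d_v+1$.
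\end{cor}

\begin{proof}
The vector $a$ satisfies the two conditions above, and $a([n])=b([n])+1>n$. By \eqref{eq:shift} and Proposition \ref{prop:fill}, the pair $(T,a)$ is prime if and only if $b$ fills $T$.
\end{proof}

The case $b([n])=n$ refines the count of all tree parking functions in \cite{LP}. The case $b([n])=n+k$ is the setting of Butler, Graham, and Yan \cite{BGY}, in which exactly $k$ drivers fail to park, summed over the trees with a given degree sequence.

\section{Conclusion}\label{sec:conclusion}

Theorems \ref{thm:main}, \ref{thm:char} and \ref{thm:overflow} determine the number of prime pairs for every degree sequence and arrival vector, and the character of the action on the drivers, for every overflow. The following problems remain open.

\begin{enumerate}
\item Our proof of Theorem \ref{thm:forest} is an induction. Is there a proof of Theorem \ref{thm:main} in which the variable $t$ has a combinatorial or probabilistic meaning?

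\item Unlike Theorems \ref{thm:main} and \ref{thm:char}, the formulas in Theorem \ref{thm:overflow} are alternating sums over subsets. Are there comparably explicit formulas with nonnegative terms?

\item We sum over all trees with a given degree sequence. The versions of the questions in \cite{KY} that concern one fixed tree are not settled here.

\item Goulden and Jackson \cite{GJ} counted transitive star factorizations of every length. Do the non-minimal ones correspond to a parking process on graphs with cycles?
\end{enumerate}

\end{document}
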